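\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathfrak X}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{On the Riemannian nature of singular Finsler foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every singular Finsler foliation on a complete Finsler manifold is homeomorphic to a singular Riemannian foliation. The homeomorphism is a smooth diffeomorphism away from the isolated leaves, and a $C^1$ diffeomorphism everywhere if the codimension is at least two. The last assertion fails in codimension one, where we give a negative answer to a question of Alexandrino, Alves and Javaloyes. The metric need not be of Randers type and the leaves need not be closed.

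The proof rests on a rigidity theorem for foliations of Minkowski spaces. We also prove that regular leaves are always equifocal, and that Molino's conjecture holds on compact Finsler manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected Finsler manifold $(M,F)$ with fundamental tensor $g_v$, and a decomposition $\F=\{L\}$ of $M$ into connected immersed submanifolds, called leaves. Following Alexandrino, Alves and Javaloyes \cite{AAJ}, one says that $\F$ is a \emph{singular Finsler foliation} when
\begin{enumerate}
\item[(a)] the smooth vector fields tangent to all the leaves span the tangent spaces of the leaves, that is, $\F$ is a \emph{singular foliation};
\item[(b)] a geodesic $\gamma$ which satisfies $g_{\dot\gamma}(\dot\gamma,TL_\gamma)=0$ at one instant does so at all instants. Such a geodesic is called \emph{horizontal}.
\end{enumerate}
For a Riemannian metric these are the \emph{singular Riemannian foliations} of Molino \cite{Mo}. The leaves of maximal dimension are called \emph{regular}, and their codimension is denoted by $\codim\F$.

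It is asked in \cite{AAJ} whether \emph{every singular Finsler foliation is Riemannian with respect to some metric}. Affirmative answers for regular foliations are due to \cite{JW,MM,PP}. The main result of \cite{AAJ} gives an affirmative answer for foliations with closed leaves on Randers spaces, and \cite{AAD} gives one for the level sets of certain transnormal functions. To our recollection some $(\alpha,\beta)$-metrics have also been treated by Alexandrino, Alves and Mar\c cal; we have not been able to check that work, and nothing below relies on it.

Our main result deals with arbitrary metrics and arbitrary leaves. Let $\Sigma_m$ be the union of the leaves of dimension $m$. We call a leaf $L\subset\Sigma_m$ \emph{isolated} if $\Sigma_m$ coincides with a plaque of $L$ near each point of $L$; in other words, $L$ is a whole stratum. \emph{Complete} will mean forward and backward complete.

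\begin{theorem}\label{main}
Let $\F$ be a singular Finsler foliation on a complete Finsler manifold $(M,F)$, and let $E$ be the union of its isolated leaves. Then $E$ is closed, and there are a smooth Riemannian manifold $M'$, a singular Riemannian foliation $\F'$ on $M'$ and a homeomorphism $\Phi:M\to M'$ taking leaves onto leaves, with the following properties:
\begin{enumerate}
\item[(a)] $\Phi$ restricts to a smooth diffeomorphism on $M\setminus E$ and on each leaf. In particular, if there are no isolated leaves, $\F$ is a singular Riemannian foliation for a smooth metric on $M$;
\item[(b)] if $\codim\F\ge2$, then $\Phi$ is a $C^1$ diffeomorphism.
\end{enumerate}
\end{theorem}

The hypothesis in (b) cannot be dropped. In Example \ref{example} we construct, on each sphere $\mathbb S^n$ with $n\geq2$, a singular Finsler foliation of codimension one which is not $C^1$ diffeomorphic to any singular Riemannian foliation. So the question of \cite{AAJ} has a negative answer as it stands, and a positive answer up to homeomorphism.

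Theorem \ref{main} allows one to transfer Riemannian results. For instance, the solution of Molino's conjecture by Alexandrino and Radeschi \cite{AR2} extends as follows.

\begin{corollary}\label{closure}
The closures of the leaves of a singular Finsler foliation on a compact Finsler manifold form a singular Finsler foliation for the same metric.
\end{corollary}

Two further results are needed to prove Theorem \ref{main}. The first is equifocality. It was established for Riemannian metrics in \cite{AT}, for Randers metrics whose wind is an infinitesimal homothety in \cite{AAJ}, and for fibers of analytic maps in \cite{AAJ2}, where the general case is left as a problem.

\begin{theorem}\label{equifocal}
The regular leaves of any singular Finsler foliation are equifocal. More precisely, let $v$ be a basic normal vector field along a connected open subset $P$ of a regular leaf, and let $t\in\RR$. If the endpoint map $\eta_t(x)=\gamma_{v(x)}(t)$ is defined on $P$, then it is a submersion onto an open subset of a leaf.
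\end{theorem}

The second describes all the infinitesimal models, and is the core of the paper.

\begin{theorem}[Rigidity theorem]\label{rigidity}
Let $\F$ be a singular Finsler foliation on a Minkowski space $(V,F)$ having $\{0\}$ as a leaf. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\F$ is a singular Riemannian foliation for an inner product on $V$;
\item[(b)] $F$ is reversible and the leaves are the level sets of $F$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether $\Phi$ can be made $C^\infty$ along $E$ when $\codim\F\ge2$, and we do not claim that $M'$ is complete when $M$ is not compact. For Randers metrics our method does give a smooth metric on $M$, and so recovers the theorem of \cite{AAJ}; see Remark \ref{randers}.
\end{remark}

Section \ref{prelim} sets up a Hamiltonian description of the foliations and lists the Riemannian results that we use. Section \ref{facts} contains the basic properties of singular Finsler foliations, including Theorem \ref{equifocal}. Theorem \ref{rigidity} and the counterexample occupy Section \ref{mink}. Theorem \ref{main} and Corollary \ref{closure} are proved in Section \ref{global}.

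\section{Preliminaries}\label{prelim}

We work on the cotangent bundle, as was done for Finsler submersions in \cite{AD} and for singular Riemannian foliations in \cite{NS}.

\subsection{The geodesic flow and the conormal set}
Let $\pi:T^*M\to M$ be the projection. For a function $K$ on an open subset of $T^*M$, we write $\vec K$ for its Hamiltonian vector field and $\partial K$, $\partial^2K$ for its derivatives along the fibers. Thus $d\pi(\vec K)=\partial K$.

Let $F^*$ be the dual norm and $H=\frac12(F^*)^2$. Off the zero section, $\partial H$ is the inverse of the Legendre map $v\mapsto g_v(v,\cdot)$, and $\partial^2H(\xi)=g_v^{-1}$ for $v=\partial H(\xi)$. Let $\varphi_t$ be the flow of $\vec H$ and put $e_t=\pi\circ\varphi_t$. The geodesics are the curves $t\mapsto e_t(\xi)$, and $e_t(c\xi)=e_{ct}(\xi)$ for $c>0$. The vector $\partial H(\xi)$ is orthogonal to a submanifold $P$ exactly when $\xi$ lies in the conormal bundle $N^*P$.

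Let $\F$ be a singular foliation and $\XX$ the module of smooth vector fields tangent to its leaves. The flows of the compactly supported elements of $\XX$ generate a group $G$ whose orbits are the leaves. The cotangent lift of $\psi\in G$ is denoted by $\hat\psi$. For a vector field $X$ put $\ell_X(\xi)=\xi(X)$, so that $\vec\ell_X$ generates the lifted flow of $X$. Let $N_x$ be the annihilator of $T_xL_x$. The \emph{conormal set}
\[
\NN=\bigcup_{x\in M}N_x=\bigcap_{X\in\XX}\ell_X^{-1}(0)
\]
is closed and $G$-invariant. A smooth function $b$ on an open subset of $M$ is \emph{basic} if $db$ takes values in $\NN$. A \emph{plaque} is a connected open subset of a leaf which is embedded in $M$.

\subsection{Adapted functions}

\begin{definition}
A smooth function $K$ on an open subset of $T^*M$ is \emph{adapted} if every integral curve of $\vec K$ that meets $\NN$ is contained in $\NN$.
\end{definition}

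Thus $\F$ is Finsler if and only if $H$ is adapted. By a \emph{quadratic form} on $M$ we mean a smooth function on $T^*M$ which is quadratic on each fiber. Then $\F$ is Riemannian for some metric if and only if there is a positive definite adapted quadratic form.

\begin{lemma}\label{adapted}
\
\begin{enumerate}
\item[(a)] A smooth function of finitely many adapted functions is adapted. So are $C^1_{\rm loc}$ limits of adapted functions, and hence derivatives and integrals of families of adapted functions with respect to parameters.
\item[(b)] Let $\kappa$ be a diffeomorphism which preserves $\NN$ and multiplies the symplectic form by a constant. If $K$ is adapted, so is $K\circ\kappa$. This applies to $\kappa(\xi)=db+c\,\xi$ with $b$ basic and $c\ne0$.
\item[(c)] If $b$ is basic and $X\in\XX$, then $b\circ\pi$ and $\ell_X$ are adapted. If $K$ is adapted, then $\vec\ell_XK=0$ on $\NN$ and the function $K(db)$ is basic.
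\item[(d)] A function adapted to $\F_2$ is adapted to a product $\F_1\times\F_2$. If $K$ is adapted to $\F_1\times\F_2$ and $\xi_1$ is conormal to $\F_1$, then $K(\xi_1,\cdot)$ is adapted to $\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following criterion: $K$ is adapted if and only if $du(\vec K(\xi))=0$ whenever $u$ is smooth and $u|_\NN$ has a local maximum at $\xi\in\NN$. Necessity is clear. Sufficiency is Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo}, which says that a closed set is invariant under any Lipschitz vector field orthogonal to all its exterior normals; take $u=-|\cdot-y|^2$ in a chart.

The criterion is a closed linear condition on $dK$ at each point of $\NN$, which gives (a). It also gives the second assertion of (d), if we regard a test function $u$ for $\F_2$ as a function on the product. Part (b) and the first assertions of (c) and (d) follow from the definition. Finally, if $K$ is adapted then $\vec\ell_XK=-\vec K\ell_X=0$ on $\NN$. Since $\vec\ell_X$ is tangent to the graph of $db$, it follows that $X(K(db))=0$.
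\end{proof}

In particular, if $\F$ is Finsler then $H|_\NN$ is $G$-invariant. The next lemma is a singular version of \cite[Proposition 2.2]{AD}.

\begin{lemma}\label{osculating}
Suppose that $H$ is adapted over an open set $U$, and that $b$ is a basic function on $U$ without critical points. Then
\[
Q_b(\zeta)=\partial^2H(db)(\zeta,\zeta)
\]
is a positive definite adapted quadratic form on $U$.
\end{lemma}

\begin{proof}
The functions $\zeta\mapsto H(db+s\zeta)$ are adapted for $s\neq0$ by Lemma \ref{adapted}(b). Take the second derivative at $s=0$ and use Lemma \ref{adapted}(a).
\end{proof}

\begin{remark}\label{randers}
A Randers metric with Zermelo data $(\mathtt h,W)$ has $F^*(\xi)=|\xi|_{\mathtt h}+\ell_W(\xi)$. If $F^*$ is adapted, then so is $F^*(-\xi)$, and hence so are $|\xi|^2_{\mathtt h}$ and $\ell_W$. Therefore $\F$ is Riemannian for $\mathtt h$ and the flow of $W$ preserves $\F$. This is \cite[Theorem 1.1]{AAJ}.
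\end{remark}

\subsection{Singular Riemannian foliations}
We use four known facts about a singular Riemannian foliation on a connected manifold.
\begin{enumerate}
\item[(R1)] Each $\Sigma_m$ is locally an embedded submanifold, and the regular points form an open dense set \cite[Chapter 6]{Mo}.
\item[(R2)] If the manifold is compact, the leaf closures are embedded submanifolds and form a singular Riemannian foliation \cite{AR2}.
\item[(R3)] If the manifold is compact and simply connected and the foliation is regular, there is an abelian Lie algebra of global transverse vector fields which, together with $T\F$, spans the tangent spaces of the leaf closures \cite[Chapter 5]{Mo}.
\item[(R4)] If the leaves are compact and the mean curvature form is basic on the regular part, then the average of a smooth function over the leaves agrees almost everywhere with a smooth function \cite[Theorem 3.3]{LR}.
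\end{enumerate}

\section{Basic facts on singular Finsler foliations}\label{facts}

In this section $\F$ is a singular Finsler foliation on $(M^n,F)$.

\subsection{Distance functions}
Fix $x\in M$ and let $m=\dim L_x$. Applying the flows of $m$ elements of $\XX$ to a transversal, we obtain coordinates $(z,w)\in\RR^m\times\RR^{n-m}$, centered at $x$ and ranging over a product of balls, such that each $P_y=\{w=y\}$ lies in a leaf. The set $P_y$ is a plaque exactly when $P_y\subset\Sigma_m$. We need the tubular neighborhoods of \cite{AJ} with a parameter.

\begin{lemma}\label{distance}
After shrinking the chart, there are $\delta>0$ and a neighborhood $U$ of $x$ such that the following holds for $y$ near $0$. The map $e_1$ sends $\{\xi\in N^*P_y:0<F^*(\xi)<\delta\}$ diffeomorphically onto an open set which misses $P_y$ and contains $U\setminus P_y$. The function $r_y(p)=d(P_y,p)$ is smooth in $(y,p)$ for $p\in U\setminus P_y$, and at such a point $p=e_1(\xi)$,
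\begin{equation}\label{gauss}
r_y=F^*(\xi),\qquad r_y\,dr_y=\varphi_1(\xi).
\end{equation}
In particular, if $P_y$ is a plaque then $r_y$ is basic on $U\setminus P_y$.
\end{lemma}

\begin{proof}
For unit $\xi\in N^*P_y$ write $w(e_t\xi)-y=t\,a(t,y,\xi)$ with $a$ smooth. At $t=0$, the vector $a$ is the derivative at $\xi$ of the restriction of $H$ to the conormal space. Hence $a/|a|$ maps each unit conormal sphere diffeomorphically onto $\mathbb S^{n-m-1}$. The map
\[
(t,y,\xi)\mapsto\big(t|a|,\ y,\ z(e_t\xi),\ a/|a|\big)
\]
is therefore injective and has invertible differential along $t=0$. After shrinking the chart, it is a diffeomorphism for small $t\ge0$. It expresses $e_t$ in polar coordinates around $P_y$, so the first assertion follows, and $t$ is a smooth function of $(y,p)$.

The flow $\varphi_t$ preserves the Liouville form on $\{F^*=1\}$, and this form vanishes on $N^*P_y$. Hence $dt=\varphi_t(\xi)$ at $e_t(\xi)$. In particular $F^*(dt)=1$, so $t$ is the distance from $P_y$ near $x$. This gives \eqref{gauss}.
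\end{proof}

As a consequence, \emph{a smooth curve which is everywhere tangent to the leaves stays in one leaf}. Indeed, if it passes through $x$, then $r_0$ is continuous along it and has zero derivative wherever it is positive. So the curve stays in $P_0$ for nearby times.

\subsection{Equifocality}
Part (c) of the next lemma is a form of the homothetic transformation lemma of \cite{Mo,AAJ}.

\begin{lemma}\label{transport}
Let $\xi\in\NN$ be nonzero.
\begin{enumerate}
\item[(a)] If $K$ is smooth near $\xi$ and vanishes on $\NN$, then $de_t(\vec K(\xi))$ is tangent to the leaf through $e_t(\xi)$.
\item[(b)] If $M$ is complete and $\psi\in G$, then $e_t(\hat\psi\xi)$ and $e_t(\xi)$ lie in the same leaf.
\item[(c)] Restrict $e_s$ and $e_t$ to $N^*P$, where $P$ is a plaque through $\pi(\xi)$. If $de_s$ is invertible at $\xi$, then $de_t\circ de_s^{-1}$ maps $T_{e_s\xi}L_{e_s\xi}$ into $T_{e_t\xi}L_{e_t\xi}$.
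\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector in question is $\partial(K\circ\varphi_{-t})$ at $\varphi_t(\xi)$. The function $K\circ\varphi_{-t}$ vanishes on the linear space $N_{e_t\xi}$ near $\varphi_t(\xi)$, so this vector is annihilated by $N_{e_t\xi}$.

(b) By (a), $e_t$ maps the integral curves of $\vec\ell_X$ in $\NN$, for $X\in\XX$, to curves tangent to the leaves.

(c) For $Y\in\XX$ the function $K=\ell_Y\circ\varphi_s$ vanishes on $\NN$, and hence on the Lagrangian submanifold $N^*P$. So $\vec K$ is tangent to $N^*P$, and $de_s(\vec K)=Y$. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{equifocal}]
In a foliated chart $(z,w)$ of the regular set, $H(a\cdot dw)$ does not depend on $z$. Hence the basic (that is, projectable) normal fields are the fields $v=\partial H(\xi)$, where $\xi=a\cdot dw$ and $a\neq0$ is constant. We have $\eta_t=e_t\circ\xi$. The image of $d\xi|_{TP}$ is spanned by the Hamiltonian fields of the functions $\ell_i=\ell_{\partial/\partial z_i}$. By Lemma \ref{transport}(a), $d\eta_t$ takes values in the tangent spaces of the leaves, so $\eta_t$ maps $P$ into one leaf, and locally into a plaque.

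Let $Y\in\XX$ and $K=\ell_Y\circ\varphi_t$. Over the chart, $\NN$ is the regular zero set of the $\ell_i$, and $K$ vanishes on it. So $\vec K$ is a linear combination of the $\vec\ell_i$ at points of $\NN$. Since $de_t(\vec K)=Y$, the map $d\eta_t$ is onto the tangent space of the leaf.
\end{proof}

\subsection{Tubes and isolated leaves}

\begin{lemma}\label{tubes}
Assume that $M$ is complete.
\begin{enumerate}
\item[(a)] If $B$ is the closure of a leaf, then $d(B,\cdot)$ and $d(\cdot,B)$ are constant on leaves.
\item[(b)] Let $L$ be a closed embedded leaf and $r=d(L,\cdot)$. For small $\epsilon>0$, $e_1$ is a diffeomorphism from $\{\xi\in N^*L:0<F^*(\xi)<\epsilon\}$ onto $\{0<r<\epsilon\}$, and $r\circ e_1=F^*$ there. Given $x\in L$, every leaf in this tube contains a point $e_1(\xi)$ with $\xi\in N_x$ and $F^*(\xi)<\epsilon$.
\item[(c)] If the leaf closures are embedded submanifolds and form a singular foliation $\overline\F$, then $\overline\F$ is Finsler.
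\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $B$ is $G$-invariant, so it is a union of leaves. A shortest geodesic from $B$ to $p\notin B$ is therefore horizontal. Write it as $e_t(\xi)$, $t\in[-1,0]$, with $\xi\in N_p$. For $\psi\in G$ the geodesic $e_t(\hat\psi\xi)$ has the same length and ends at $\psi(p)$. It starts in $B$ by Lemma \ref{transport}(b). Thus $d(B,\psi(p))\le d(B,p)$, and equality follows by using $\psi^{-1}$. The other function is treated in the same way.

(b) Near $x$ we have $r=r_0$. Choose $\epsilon$ so that \eqref{gauss} applies to $r$ for all $\xi\in N_x$ with $0<F^*(\xi)<\epsilon$. Every element of $N^*L$ is carried into $N_x$ by $G$. By (a) and Lemma \ref{transport}(b), it follows that $r(e_1\xi)=F^*(\xi)$, and that $r$ is smooth near $e_1(\xi)$, for all $\xi\in N^*L$ with $0<F^*(\xi)<\epsilon$. Since $F^*(dr)\le1$, strict convexity gives $r\,dr=\varphi_1(\xi)$ at $e_1(\xi)$. By completeness every point of the tube has this form. So $\varphi_{-1}(r\,dr)$ is a smooth inverse of $e_1$, and the last assertion follows as well.

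(c) The set of instants at which a unit speed geodesic $\gamma$ is orthogonal to $\overline\F$ is closed. Let $t_0$ be such an instant and $B$ the leaf closure through $\gamma(t_0)$. Formula \eqref{gauss} holds for any submanifold, and also for the reverse metric. It shows that the Legendre transform of $\dot\gamma$ is the differential of $d(B,\cdot)$ just after $t_0$, and of $-d(\cdot,B)$ just before $t_0$. By (a) and continuity these functions are constant on leaf closures. So the set is also open.
\end{proof}

\begin{proposition}\label{isolated}
Every point has a neighborhood whose intersection with $E$ is empty or a plaque. In particular $E$ is closed, and isolated leaves are closed and embedded. If $x\notin E$, then $\F$ is Riemannian near $x$, and $T=\{y:P_y\subset\Sigma_m\}$ is a submanifold of positive dimension near $0$.
\end{proposition}

\begin{proof}
Let $p\in U\setminus P_0$. By Lemma \ref{transport}(c), the leaves met near $p$ by the shortest geodesic from $P_0$ to $p$ all have the same dimension. This geodesic is not tangent to $L_p$, so $p\notin E$. Thus $E\cap U\subset P_0$. As $E$ is a union of leaves, the first assertion follows.

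Since $G$ is transitive on $L_x$, the leaf $L_x$ is isolated if and only if $0$ is an isolated point of $T$. If it is not, choose a small $y\in T\setminus\{0\}$. Then $r_y$ is basic and has no critical points near $x$, so $\F$ is Riemannian near $x$ by Lemma \ref{osculating}. The assertion on $T$ now follows from (R1).
\end{proof}

Note that an open leaf is isolated, hence closed, and hence equal to $M$.

\section{Singular Finsler foliations on Minkowski spaces}\label{mink}

Let $(V,F)$ be a Minkowski space of dimension $n\ge2$; Theorem \ref{rigidity} is trivial in dimension one. Put $f=\frac12F^2$ and $S=\{F=1\}$. On $T^*V=V\times V^*$ we have
\[
\varphi_t(x,\xi)=(x+t\,\partial H(\xi),\xi).
\]
The Hessian $g_x$ of $f$ at $x$ defines a Riemannian metric $g$ on $V\setminus\{0\}$. In polar coordinates it is the cone metric $dF^2+F^2g_S$.

The plan is to average a quadratic form over the leaves. In Euclidean space the average is smooth at the origin, and therefore quadratic \cite{LR}. Here smoothness at the origin is not available. We replace it by the fact that the focal instants along a horizontal line are real.

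\subsection{Conical foliations}
Call a singular foliation on $V$ \emph{conical} if $\{0\}$ is a leaf, the foliation is invariant under positive homotheties, and over $V\setminus\{0\}$ the function $f$ is basic and $H$ is adapted.

\begin{lemma}\label{conical}
A singular Finsler foliation having $\{0\}$ as a leaf is conical. If $\F$ is conical, then:
\begin{enumerate}
\item[(a)] $\F$ is Riemannian on $(V\setminus\{0\},g)$ and on $(S,g_S)$;
\item[(b)] if $\codim\F=1$, the leaves are the level sets of $F$;
\item[(c)] if $\codim\F\geq2$, then $\F$ is Finsler on all of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion, note that $(x,df(x))=\varphi_1(0,df(x))\in\NN$, and apply Lemma \ref{transport}(c) to $P=\{0\}$. Part (a) follows from Lemma \ref{osculating} with $b=f$ and from Lemma \ref{adapted}(d). In case (b) the foliation of $S$ has an open leaf, which must be $S$.

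For (c) we only need to consider orbits of $\varphi_t$ lying over a line through $0$. Such an orbit contains a point $(v,\xi)$ with $\xi=df(v)\in N_v$. As $\dim N_v\ge2$, the covector $\xi$ is a limit of covectors $\xi_i\in N_v$ with $\partial H(\xi_i)\notin\RR v$. The orbits of the $(v,\xi_i)$ lie over lines that miss $0$, so they are contained in $\NN$. Hence so is their limit.
\end{proof}

From now until the end of the proof of Theorem \ref{rigidity}, $\F$ is a singular Finsler foliation of codimension $k$ having $\{0\}$ as a leaf.

\subsection{Averages over the leaves}
Write Lebesgue measure as $\varpi\vol_g$, where $\varpi>0$ is homogeneous of degree $0$. Give each regular leaf $L$ the measure $\mu=\varpi\vol_L$, where $\vol_L$ is induced by $g$. By Lemma \ref{conical}(a), in a foliated chart $(z,w)$ of the regular set we can write
\begin{equation}\label{densities}
\mu=\lambda(z,w)\,dz,\qquad \text{Lebesgue measure}=\lambda(z,w)\,\omega(w)\,dz\,dw .
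\end{equation}

Let $P$ be a plaque of this chart, and parametrize $N^*P$ by $(x,a)\mapsto\xi=a\cdot dw(x)$. Let $\xi\ne0$ and $v=\partial H(\xi)$. The tangent space of $N^*P$ at $\xi$ consists of the pairs $(u,\theta)\in T_xP\times V^*$ with $\theta|_{T_xP}=B(u,\cdot)$, for a symmetric bilinear form $B$. Let $A$ be the operator on $T_xP$ which represents $B$ with respect to $g_v$. Its eigenvalues are real.

We have $de_t(u,\theta)=u+tg_v^{-1}\theta$. With respect to the $g_v$-orthogonal splitting $V=T_xP\oplus g_v^{-1}N_x$ this map is triangular, with diagonal blocks $I+tA$ and $tg_v^{-1}|_{N_x}$. So the Jacobian of $e_t|_{N^*P}$, from $\mu\,da$ to Lebesgue measure, is
\begin{equation}\label{jacobian}
\Jac e_t=c\,|t^k\det(I+tA)|,\qquad c=\omega(w)\det\big(\partial^2H(\xi)(dw_i,dw_j)\big)>0 .
\end{equation}
The factor $c$ does not depend on $x\in P$, by Lemma \ref{osculating} with $b=a\cdot w$ and Lemma \ref{adapted}(c).

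The next lemma adapts the observation that, in space forms, focal distances determine principal curvatures; compare \cite{AR1}.

\begin{lemma}\label{volume}
Fix $a\neq0$ and let $\eta_t(x)=e_t(x,a)$. The eigenvalues of $A$ do not depend on $x\in P$. If $\det(I+tA)\ne0$, then $\eta_t$ is a local diffeomorphism into a regular leaf, and $\eta_t^*\mu$ is a constant multiple of $\mu$.
\end{lemma}

\begin{proof}
Let $t\ne0$. By Theorem \ref{equifocal}, $\eta_t$ is a submersion into a leaf $L_t$. If $L_t$ is singular, then $\Jac e_t(x,a)=0$ for all $x$.

If $L_t$ is regular, then $\eta_t$ is a local diffeomorphism. In a foliated chart $(z',w')$ at the target, Theorem \ref{equifocal} shows that $w'\circ e_t$ locally depends only on $a$. By \eqref{densities},
\begin{equation}\label{factor}
\Jac e_t(x,a)=c_t\Jac\eta_t(x),
\end{equation}
where $\Jac\eta_t=\eta_t^*\mu/\mu>0$ and $c_t\ge0$ is locally constant, hence constant, on $P$.

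In both cases, whether $\det(I+tA)$ vanishes is independent of $x$. The eigenvalues of $A$ thus vary continuously in a finite set, so they are constant. The remaining assertions follow from \eqref{jacobian} and \eqref{factor}.
\end{proof}

\begin{lemma}\label{average}
Assume that the leaves are compact. Then there is a positive basic function $q$ on $V\setminus\{0\}$, positively homogeneous of degree $2$, which is a polynomial of degree at most $2$ on each horizontal line through a regular point.
\end{lemma}

\begin{proof}
Let $q_0$ be a positive definite homogeneous quadratic polynomial on $V$. For regular $x\ne0$, let $q(x)$ be the $\mu$-average of $q_0$ over $L_x$. Homotheties multiply $\mu$ by constants, so $q$ is homogeneous of degree $2$.

Let $L$ be a regular leaf and $0\neq\xi\in N^*L$. The orbit $\tilde L=G\xi$ is locally of the form $P\times\{a\}$, so it is a covering of $L$. It is compact. Indeed, the diffeomorphism of Lemma \ref{tubes}(b) carries the foliation by these orbits to $\F$, by Theorem \ref{equifocal}, and we may rescale $\xi$.

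Lift $\mu$ to $\tilde L$. By Lemma \ref{volume}, whenever $\det(I+tA)\ne0$ the map $e_t|_{\tilde L}$ is a covering of a regular leaf with constant Jacobian. For these $t$,
\begin{equation}\label{line}
q(e_t\xi)=\frac1{\mu(\tilde L)}\int_{\tilde L}q_0\big(x'+t\,\partial H(\xi')\big)\,d\mu(x',\xi').
\end{equation}
The right side is a polynomial in $t$ of degree at most $2$. For small $t$, \eqref{line} also shows that $q$ is continuous on the regular set. It remains to extend $q|_S$ smoothly to $S$, since the other properties then pass to the extension by (R1).

Let $b$ be a basic function without critical points in a foliated chart, and $Z=\partial H(db)$. The components $Z^w=\frac{d}{ds}\big|_{s=0}H(db+s\,dw)$ are basic. By \eqref{densities}, the Lebesgue divergence of $Z$ is
\[
\Div Z=\big(\partial_z\!\cdot Z^z+Z\log\lambda\big)+\big(\partial_w\!\cdot Z^w+Z\log\omega\big).
\]
The second summand is basic. On each plaque the first one equals $\frac d{dt}\big|_{t=0}\Jac\eta_t$ for $\eta_t(x)=x+tZ(x)$, so it is basic by Lemma \ref{volume}. Apply this to $f+sb$ and differentiate at $s=0$. We find that $\Div(\grad_gb)$ is basic for every local basic function $b$ on the regular set. For $b$ homogeneous of degree $0$, this says that
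\begin{equation}\label{laplace}
\varpi^{-1}\Div_{g_S}(\varpi\grad_{g_S}b)\quad\text{is basic on }S .
\end{equation}

Now give $S\times\mathbb S^1$ the metric $g_S+\varpi^2d\vartheta^2$ and the foliation $\{L\times\mathbb S^1\}$. This foliation is Riemannian, because its horizontal geodesics are those of $S$, with $\vartheta$ constant. The Laplacian of a basic function $b$ is the expression in \eqref{laplace}. It differs from the Laplacian on the local quotient by the derivative of $b$ along the mean curvature vector of the leaves. So the mean curvature is basic. The Riemannian average of $q_0$ over $L\times\mathbb S^1$ is $q|_L$, and (R4) provides the smooth extension.
\end{proof}

\begin{lemma}\label{poles}
If moreover $k\ge2$, then $q$ is a quadratic polynomial.
\end{lemma}

\begin{proof}
Let $x_0\neq0$ be regular. As $k\ge2$, there is a unit covector $\xi_0\in N_{x_0}$ such that $v_0=\partial H(\xi_0)\notin\RR x_0$. Take coordinates $y\in\RR^{n-1}$ centered at $\xi_0$ on the unit conormal bundle of a plaque through $x_0$. Let
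\[
\Gamma(y,t)=x(y)+t\,v(y)
\]
be the corresponding family of horizontal lines. For small $y$ they miss the origin. The entries of $d\Gamma$ are affine in $t$; put $D=\det d\Gamma$. By \eqref{jacobian} and the identity $e_t(s\xi)=e_{st}(\xi)$, the polynomial $D(0,t)$ is a nonzero multiple of $t^{k-1}\det(I+tA)$. So \emph{all its roots are real}.

Let $\mathcal R$ be the algebra of functions $R/D^j$ on $\{D\ne0\}$, where $R$ is a polynomial in $t$ with coefficients smooth in $y$. It is stable under $\partial_y$ and $\partial_t$, and it contains the entries of $(d\Gamma)^{-1}$. By Lemma \ref{average} it contains $q\circ\Gamma$. By the chain rule it then contains $u\circ\Gamma$ for every partial derivative $u$ of $q$ in linear coordinates.

Let $u$ be a derivative of order three. Then $t\mapsto u(x_0+tv_0)$ is a rational function with no poles off the real axis. It is smooth on $\RR$, because the line misses $0$, so it is a polynomial. It tends to $0$ as $t\to\infty$, because $u$ is homogeneous of degree $-1$. Hence it vanishes, and $u(x_0)=0$. By density, all third derivatives of $q$ vanish on the connected set $V\setminus\{0\}$.
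\end{proof}

\subsection{Proof of Theorem \ref{rigidity}}
If $k=1$, the leaves are the level sets of $F$ by Lemma \ref{conical}. Since $(-x,df(x))=\varphi_{-1}(0,df(x))\in\NN$, the function $F(-x)$ is basic. Thus $F(-x)=cF(x)$ for a constant $c$, and necessarily $c=1$.

Suppose that $k\geq2$. By (R2) applied to $S$ and Lemma \ref{tubes}(c), the leaf closures form a singular Finsler foliation $\overline\F$ of $V$ with compact leaves.

We claim that $\codim\overline\F\ge2$. Otherwise every leaf of $\F|_S$ is dense in $S$, by Lemma \ref{conical}(b). The leaf dimension is lower semicontinuous, so $\F|_S$ is then regular, of positive dimension and positive codimension. In particular $S$ is simply connected. The abelian algebra in (R3) spans the normal bundle. The zero set of any of its elements is open and closed, since it is invariant under the local flows of the algebra. So a basis of the algebra is a commuting transverse frame. The dual one-forms are closed and nowhere zero, which is impossible on $S$. This proves the claim.

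Lemma \ref{poles}, applied to $\overline\F$, now gives an inner product on $V$ for which $|x|^2$ is $\F$-basic. If $\xi^\sharp$ denotes the vector dual to $\xi$, this means that $(\xi^\sharp,\xi)\in\NN$.

Fix $\xi\ne0$ and put $v=\partial H(\xi)$, so that $\xi=df(v)$. We show that
\begin{equation}\label{linear}
\{x:(x,\xi)\in\NN\}=g_v^{-1}N_v .
\end{equation}
Recall that $\NN$ is closed, has linear fibers, contains the graph of $df$, and is invariant under $\varphi_t$ and under $(x,\xi)\mapsto(cx,\xi)$ for $c>0$. If $(x,\xi)\in\NN$, then $(v+cx,\xi)\in\NN$. Hence
\[
\Big(v+cx,\ \frac{df(v+cx)-df(v)}c\Big)\in\NN ,
\]
and letting $c\to0$ gives $g_vx\in N_v$. Conversely, let $\theta\in N_v$. Applying $\varphi_{-1}$ and a homothety to $(v,\xi-c\theta)\in\NN$, we get
\[
\Big(\frac{\partial H(\xi)-\partial H(\xi-c\theta)}c,\ \xi-c\theta\Big)\in\NN ,
\]
and letting $c\to0$ gives $(g_v^{-1}\theta,\xi)\in\NN$. This proves \eqref{linear}.

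The set \eqref{linear} is therefore a linear subspace containing $\xi^\sharp$. So $\NN$ is invariant under the Euclidean geodesic flow $(x,\xi)\mapsto(x+t\xi^\sharp,\xi)$, and (a) holds. \qed

\begin{example}\label{example}
Let $F$ be a reversible Minkowski norm on $\RR^n$, $n\ge2$, which is not Euclidean. Its level sets, familiar as Finsler isoparametric hypersurfaces \cite{HYS}, form a singular foliation $\F$. For $\xi\neq0$, reversibility shows that $(x,\xi)\in\NN$ if and only if $x\in\RR\,\partial H(\xi)$. So $\F$ is Finsler.

Suppose that a $C^1$ diffeomorphism $\Phi$, defined near $0$, carries $\F$ to a singular Riemannian foliation. The leaves near the point leaf $\Phi(0)$ lie in distance spheres. So, in normal coordinates at $\Phi(0)$, the norm $|\Phi(tu)|$ does not depend on $u\in S$. Dividing by $t$ and letting $t\to0$, we find that $|d\Phi_0(u)|$ is constant on $S$. Then $F$ is Euclidean, a contradiction.

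To obtain a compact example, let $H_1$ be the Hamiltonian of the cylindrical metric $dF^2+g_S$. Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\chi(F)H+(1-\chi(F))H_1$ is the Hamiltonian of a reversible Finsler metric, and it is adapted by Lemma \ref{adapted}. Doubling the ball $\{F\le3\}$ gives a singular Finsler foliation of codimension one on $\mathbb S^n$ which coincides with $\F$ near each pole.
\end{example}

\section{Singular Finsler foliations on complete manifolds}\label{global}

In this section $(M,F)$ is complete and $\F$ has more than one leaf. For each point we construct a nonnegative adapted quadratic form which is definite at that point, and then we add up these forms. At an isolated leaf we first change the smooth structure.

\subsection{Leaves which are not isolated}

\begin{proposition}\label{form}
For each $x\notin E$ there is an adapted quadratic form $Q\ge0$ on $M$ which is positive definite at $x$ and vanishes over a neighborhood of $E$.
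\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{distance} and Proposition \ref{isolated}, and put $b_y=\frac12r_y^2$. For $p\in M$ let
\[
\Lambda_p=\{\xi\in N_p:\ 0<F^*(\xi)<\epsilon,\ e_{-1}(\xi)\in\Sigma_m\}.
\]
Shrink $U$ so that it misses $E$. If $U$ and $\epsilon$ are small enough, Lemma \ref{distance} gives
\[
\Lambda_p=\{db_y(p):\ y\in T,\ 0<r_y(p)<\epsilon\}\qquad(p\in U).
\]
The map $y\mapsto db_y(p)$ has the smooth left inverse $w\circ e_{-1}$, so it is an embedding.

Give $N_p\setminus\{0\}$ the Riemannian metric $\partial^2H$. For $\psi\in G$ the map $\hat\psi:N_p\to N_{\psi(p)}$ is linear and preserves $H$, so it is an isometry. By Lemma \ref{transport}(b) it maps $\Lambda_p$ onto $\Lambda_{\psi(p)}$. Thus $\Lambda_p$ is a Riemannian manifold for all $p\in GU$. For $p\in U$, in coordinates on $T$, its volume element is $J_y(p)\,dy$, where
\[
J_y^2=\det\Big(\partial^2H(db_y)\Big(d\frac{\partial b_y}{\partial y_i},\,d\frac{\partial b_y}{\partial y_j}\Big)\Big).
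\]
The functions $\partial b_y/\partial y_i$ are basic. Hence $J_y$ is basic, by Lemmas \ref{osculating} and \ref{adapted}(c).

Decrease $\epsilon$ so that the forward ball of radius $3\epsilon$ about $x$ lies in $U$. The function $\rho=d(L_x,\cdot)$ is constant on leaves. If $\rho(p)<3\epsilon$, then $d(x,L_p)<3\epsilon$ by Lemma \ref{tubes}(a), and so $p\in GU$.

Put $\theta=\max(0,\epsilon-\rho)$. Choose $y_0\in T\setminus\{0\}$ so small that $\theta>0$ on $P_{y_0}$ and $r_{y_0}(x)<\epsilon$. Choose $\chi\in C_c^\infty(0,\epsilon)$ with $\chi\geq0$ and $\chi(r_{y_0}(x))>0$. For $p\in GU$ and $\zeta\in T_p^*M$ define
\[
Q(\zeta)=\int_{\Lambda_p}\chi(F^*(\xi))\;\theta(e_{-1}\xi)\;\partial^2H(\xi)(\zeta,\zeta)\,d\vol(\xi).
\]
Over $\psi(U)$ the manifolds $\Lambda_p$ are parametrized by $y\mapsto d(b_y\circ\psi^{-1})(p)$. Therefore
\[
Q=\int_T\theta(P_y)\;\big((\chi(r_y)J_y)\circ\psi^{-1}\big)\;Q_{b_y\circ\psi^{-1}}\,dy\qquad\text{over }\psi(U).
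\]
All the functions of $p$ appearing here are basic, and the cutoff $\chi$ removes the set where $r_y$ is not smooth. So $Q$ is smooth and adapted over $GU$, by Lemmas \ref{adapted} and \ref{osculating}. It is positive definite at $x$. It vanishes outside the closed set $\{\rho\le2\epsilon\}\subset GU\subset M\setminus E$, so it extends by zero to $M$.
\end{proof}

\subsection{Isolated leaves}
Let $L$ be an isolated leaf, $r=d(L,\cdot)$ and $\mathcal O=\{r<\epsilon\}$, with $\epsilon$ as in Lemma \ref{tubes}(b). By that lemma and Proposition \ref{isolated}, we may assume that $\mathcal O\cap E=L$. Let $\nu=TM|_L/TL$.

\begin{proposition}\label{model}
There is a homeomorphism $\Psi$ from a neighborhood of the zero section of $\nu$ onto $\mathcal O$ such that $\Psi^{-1}(\F)$ is a singular Riemannian foliation for a smooth metric. It is the identity on $L$ and a smooth diffeomorphism off $L$. If $\codim\F\ge2$, it is a $C^1$ diffeomorphism.
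\end{proposition}

\begin{proof}
\emph{Step 1: the foliation on $\nu$.} The dual of $\nu$ is $N^*L$. Let $F_\nu$ be the fiberwise Minkowski norm dual to $F^*|_{N^*L}$, and let $\mathcal L_\nu$ be its Legendre map. Put $\Exp=e_1\circ\mathcal L_\nu$, extended by the identity on $L$. This is a bijection from $\nu^\epsilon=\{F_\nu<\epsilon\}$ onto $\mathcal O$, and a diffeomorphism off the zero section. Let $\F^\nu=\Exp^{-1}(\F)$. The function $F_\nu=r\circ\Exp$ is constant on its leaves. By Lemma \ref{transport}(c) it is invariant under positive homotheties, which we use to extend it to all of $\nu$.

We linearize vector fields, as in the Riemannian theory \cite{MR,AR2}. Each $X\in\XX$ induces a linear flow on $\nu$, dual to the flow of $\vec\ell_X$ on $N^*L$. These flows preserve the norms, so $\mathcal L_\nu$ intertwines them. By Lemma \ref{transport}(a), the generator $X^\nu$ is tangent to $\F^\nu$. If $X_1,\dots,X_m$ is a local frame of $TL$, the $X_i^\nu$ span the horizontal spaces of a local linear connection. A partition of unity on $L$ then yields a linear connection $\nabla$ on $\nu$ whose horizontal spaces are tangent to $\F^\nu$.

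In particular, $\F^\nu$ is a singular foliation also along the zero section, and parallel transport preserves $\F^\nu$ and $F_\nu$. Fix a fiber $V=\nu_{z_0}$. In a local trivialization $P\times V$ defined by parallel transport, the sets $P\times\{v\}$ lie in leaves. Hence $\F^\nu=P\times\F_V$ there, for a singular foliation $\F_V$ of $V$.

\emph{Step 2: a $C^1$ chart.} The radial derivative of $\Exp$ at the zero section is $\sigma(v)=\partial H(\mathcal L_\nu v)$. This vector represents the class $v$, but need not be linear in $v$. We correct this by sliding along the leaves.

Choose a linear splitting $\iota:\nu\to TM|_L$ and put $\tau=\iota-\sigma$, which takes values in $TL$. Fix a complete Riemannian metric on $L$. Choose a smooth function $\beta$ on $\nu$, equal to $1$ near the zero section, with $|\beta\tau|\le1$. Let $Z(v)$ be the $\nabla$-horizontal lift at $v$ of $\beta(v)\tau(v)$.

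Use polar coordinates $v=tu$, with $t\ge0$ and $F_\nu(u)=1$. The field $Z$ preserves $t$, and it moves $u$ by $t\beta(tu)$ times the horizontal lift of $\tau(u)$. So it is smooth up to $t=0$. It is complete, because its integral curves project to curves of bounded speed in $L$. Its time one map $\Theta$ preserves each leaf. Thus $\Psi=\Exp\circ\,\Theta:\nu^\epsilon\to\mathcal O$ is a bijection, a diffeomorphism off $L$, and $\Psi^{-1}(\F)=\F^\nu$.

The map $\Psi(tu)$ is smooth in $(t,u)$, and its $t$-derivative at $t=0$ is $\sigma(u)+\tau(u)=\iota(u)$. In local coordinates, therefore,
\[
\Psi(z,v)=z+\iota_z(v)+t^2R(t,z,u)
\]
with $R$ smooth. The fields $t\,\partial/\partial v_i$ are smooth in polar coordinates and tangent to $\{t=0\}$. So $d\Psi$ is smooth in $(t,z,u)$, and at $t=0$ it is the isomorphism $\mathrm{id}\oplus\iota_z$, which does not depend on $u$. Hence $\Psi$ is a $C^1$ diffeomorphism.

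\emph{Step 3: $\F_V$ is conical.} Let $\tilde H(z,v;\zeta,\theta)$ be the pull-back of $H$ by $\Psi$ to $T^*(P\times V)$. It is adapted to $\F^\nu$ over $0<F_\nu(v)<\epsilon$. By parts (d) and (b) of Lemma \ref{adapted}, the functions
\[
K_c(v,\theta)=\tilde H(z_0,cv;0,\theta),\qquad c>0,\quad v\neq0,\quad\theta\ne0,
\]
are adapted to $\F_V$ where they are defined. By Step 2 this family extends smoothly to $c=0$, and $K_0(v,\theta)=H(\theta)$ for $\theta\in V^*=N_{z_0}$. So the Hamiltonian of $(V,F_\nu)$ is adapted over $V\setminus\{0\}$. The other conditions were checked in Step 1.

\emph{Step 4: the metric.} By Lemma \ref{conical} and Theorem \ref{rigidity}, either $\F_V$ is Riemannian for an inner product, or its leaves are the level sets of $F_\nu$. The first case occurs if $\dim V=1$. It also occurs if $\codim\F\ge2$, since $\codim\F_V\ge\codim\F$.

Consider the first case. The holonomy group of $\nabla$ preserves $\F_V$ and $F_\nu$, so it has compact closure. Average the dual inner product over this closure. By Lemma \ref{adapted} the result is still adapted, and it defines a $\nabla$-parallel Euclidean structure on $\nu$. For $\alpha\in T^*\nu$ put
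\[
Q^\nu(\alpha)=|\alpha^{\rm vert}|^2+|\alpha^{\rm hor}|^2 ,
\]
where the restrictions of $\alpha$ to the vertical and horizontal spaces are measured with this structure and with the metric of $L$, respectively. The first term is adapted by Lemma \ref{adapted}(d). The second is locally a sum of squares $\ell_Y^2$ with $Y$ tangent to $\F^\nu$, so it is adapted too. Hence $\F^\nu$ is Riemannian.

In the remaining case, take any parallel Euclidean structure. The radial homeomorphism $\Upsilon(v)=F_\nu(v)\,v/|v|$ carries $\F^\nu$ to the foliation by round sphere bundles, which is Riemannian by the same formula. Replace $\Psi$ by $\Psi\circ\Upsilon^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The set $E$ is closed by Proposition \ref{isolated}. Let $M'$ be the space $M$ with the smooth structure given by the charts of $M\setminus E$ and by the maps $\Psi$ of Proposition \ref{model}, one for each isolated leaf. These overlap only in $M\setminus E$, where they are smoothly compatible. Let $\Phi:M\to M'$ be the identity and $\F'=\Phi(\F)$. Then $\F'$ is a singular foliation, and $\Phi$ has the regularity stated in (a) and (b).

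The forms of Proposition \ref{form} vanish near $E$, so they are smooth and adapted on $M'$. For an isolated leaf $L$, choose a smooth $\chi\ge0$ which equals $1$ near $0$ and vanishes on $[\epsilon/2,\infty)$. Then $\chi(r)Q^\nu$, extended by zero, is a nonnegative adapted quadratic form on $M'$ which is positive definite along $L$.

Select countably many of these forms $Q_i$ so that at each point one of them is definite. If the constants $c_i>0$ decrease fast enough, then $\sum c_iQ_i$ converges with all derivatives on compact sets. The sum is positive definite, and it is adapted by Lemma \ref{adapted}(a). Its dual metric makes $\F'$ a singular Riemannian foliation. \qed

\subsection{Proof of Corollary \ref{closure}}
Since $M'$ is compact, (R2) shows that the leaf closures of $\F'$ are embedded and form a singular foliation. Isolated leaves are closed, so every other leaf closure lies in $M\setminus E$, where $\Phi$ is a smooth diffeomorphism. Thus the leaf closures of $\F$ are embedded submanifolds which partition $M$. Their tangent spaces are spanned by vector fields tangent to all of them: at points of $E$ use $\XX$, and elsewhere use fields with compact support in $M\setminus E$. The resulting singular foliation is Finsler by Lemma \ref{tubes}(c). \qed

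\end{document}
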